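\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dk}{\,\bar dk}
\newcommand{\eps}{\varepsilon}
\newcommand{\bog}{\mathsf b}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\title[The logarithmic nonlinearity and the planar charged Bose gas]{The logarithmic Schr\"odinger-Poisson energy as the limit of a charged Bose gas in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive the planar Schr\"odinger-Poisson energy with a focusing logarithmic nonlinearity from linear many-body quantum mechanics. The system consists of $N$ bosons with charges $\pm1$ and a Coulomb interaction whose strength does not depend on $N$. After subtraction of an explicit constant, its energy per particle $\Gamma$-converges to the nonlinear functional, for all external and mean-field couplings for which this functional is bounded from below. Tight sequences of approximate ground states condense on the minimizers. For the pure Coulomb gas we obtain the two-dimensional counterpart of Dyson's $N^{7/5}$ formula: the ground state energy is $-\frac18N\log N+CN+O(N^{1-\delta})$, with an explicit constant $C$ coming from the sharp logarithmic Sobolev inequality, and the gas takes the shape of a Gausson. The lower bound rests on an exact factorization of the Coulomb Hamiltonian.
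\end{abstract}

\maketitle

\section{A planar Coulomb gas behind the logarithmic nonlinearity}

The Schr\"odinger equation with the nonlinearity $\psi\log|\psi|^2$ was proposed by Bia{\l}ynicki-Birula and Mycielski~\cite{BBM} on axiomatic grounds. Its solitary waves are Gaussian functions, called \emph{Gaussons}. It has a rich mathematical theory, see for instance~\cite{Caz,CG}, and it has been used as a phenomenological model of Bose liquids~\cite{AZ}. Dolbeault, Frank and Jeanjean~\cite{DFJ} observed that in dimension two this nonlinearity scales like the Poisson interaction and like a logarithmic external potential, and they studied the energy made of these three terms. They also pointed out that such models usually have only an empirical justification.

Our goal is a rigorous justification, in the focusing case. Hartree and Gross-Pitaevskii functionals have been derived from many-body Hamiltonians in many regimes: see~\cite{LSY,Rou}. To our knowledge no such derivation was known for the term $\int|u|^2\log|u|^2$. (It differs from the term $\int|u|^4\log|u|^2$ of planar Bose mixtures~\cite{PA}.) We show that it is the \emph{correlation energy} of a neutral gas of charged bosons in the plane.

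The closest earlier work concerns the same gas in $\R^3$. Starting from a calculation of Foldy~\cite{Fol}, Dyson~\cite{Dys} conjectured that its ground state energy behaves like $-AN^{7/5}$, where $A$ is given by a variational problem with the nonlinearity $|u|^{5/2}$. The exponent was confirmed by Conlon, Lieb and Yau~\cite{CLY}. The formula was proved by Lieb and Solovej~\cite{LS} (lower bound) and Solovej~\cite{Sol} (upper bound). In the plane, the one-component gas has been studied numerically and in approximate theories~\cite{MC,DSTT}, but we know of no counterpart of Dyson's formula. The planar case is a threshold case: the cloud does not shrink as $N$ grows, and its shape is decided by the second term in the expansion of the energy.
\medskip

Let $\alpha,\beta\in\R$, $\lambda>0$ and
\[
\gamma:=-\frac\lambda8\,,\qquad V(x):=2\log(1+|x|^2)\,,\qquad U(x,y):=\frac\alpha2\big(V(x)+V(y)\big)-\beta\log|x-y|\,.
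\]
For $u\in H^1(\R^2)$ with $\|u\|_2=1$, the \emph{Schr\"odinger energy} of~\cite{DFJ} is
\[
\mathcal E[u]:=\mathcal E_0[u]+\iint U(x,y)\,|u(x)|^2|u(y)|^2\,dx\,dy\,,\qquad
\mathcal E_0[u]:=\int|\nabla u|^2+\gamma\int|u|^2\log|u|^2\,.
\]
Other masses reduce to this one by a change of $\beta$. We set $\mathcal E[u]=+\infty$ if $u\notin H^1$, and we write $\mathcal I:=\inf\mathcal E$, $\mathcal I_0:=\inf\mathcal E_0$. The sharp logarithmic Sobolev inequality $\int|u|^2\log|u|^2\le\log\big(\|\nabla u\|_2^2/(\pi e)\big)$, see~\cite{Wei,Car}, gives
\[
\mathcal I_0=\mathcal E_0[u_\star]=\frac\lambda8\Big(2+\log\frac{8\pi}\lambda\Big)\,,\qquad u_\star(x):=\sqrt{\frac\lambda{8\pi}}\;e^{-\lambda|x|^2/16}\,.
\]
We assume throughout that
\begin{equation}\label{S}
\alpha\ge0\quad\mbox{and}\quad\beta\le2\alpha\,.
\end{equation}
Let $\beta_\pm=\max\{\pm\beta,0\}$ and $\log_-=\max\{-\log,0\}$. Since $|x-y|^2\le(1+|x|^2)(1+|y|^2)$, we have
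\begin{equation}\label{Uplus}
U_+(x,y):=U(x,y)+\beta_-\log_-|x-y|\ge\tfrac14\,(2\alpha-\beta_+)\big(V(x)+V(y)\big)\ge0\,.
\end{equation}
Hence $\mathcal E$ is well defined with values in $(-\infty,+\infty]$, and $\mathcal I$ is finite, as in~\cite[Theorem~10]{DFJ}. Condition~\eqref{S} is also necessary for this: see Section~\ref{Sec:Remarks}.

Now let $N$ be even, with charges $e_i=1$ for $i\le N/2$ and $e_i=-1$ for $i>N/2$. With $X=(x_1,\dots,x_N)\in\R^{2N}$, the \emph{many-body Hamiltonian} is
\[
H_N:=H_N^0+\frac1{N-1}\sum_{i\ne j}U(x_i,x_j)\,,\qquad H_N^0:=-\sum_{i=1}^N\Delta_i+\mathcal C\,,\qquad\mathcal C(X):=-\lambda\sum_{i<j}e_ie_j\log|x_i-x_j|\,.
\]
The term involving $U$ describes an external field and a weak mean-field force, such as gravity, which do not see the charges. The Coulomb energy $\mathcal C$ carries no small factor. A \emph{state} is a function $\Psi\in H^1(\R^{2N})$, normalized in $L^2$ and symmetric in the variables of each species. Its energy is understood as a quadratic form, possibly equal to $+\infty$. With $\gamma_{\rm E}$ denoting Euler's constant, we define
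\[
\mathcal E_N[\Psi]:=\frac1N\langle\Psi,H_N\Psi\rangle-\bog(N)\,,\qquad\bog(m):=\frac\lambda8\Big(1-4\gamma_{\rm E}+\log\frac{16}{\pi\lambda m}\Big)\,.
\]
We shall prove that $\mathcal E_N$ converges to $\mathcal E$. Product states do not explain this. Indeed, the Coulomb energy per particle of $u^{\otimes N}$ is $\frac\lambda2\iint\log|x-y|\,|u(x)|^2|u(y)|^2$, which contains neither $\log N$ nor an entropy.

Section~\ref{Sec:Ineq} contains the estimates for large fixed $N$, in particular a many-body logarithmic Sobolev inequality (Theorem~\ref{Thm:LSI}). The main results are in Section~\ref{Sec:Limit}: the planar Dyson formula is Theorem~\ref{Thm:Dyson}, and the convergence to $\mathcal E$, with Bose-Einstein condensation, is Theorem~\ref{Thm:Main}.

\section{New many-body inequalities and Coulomb energy estimates}\label{Sec:Ineq}

\subsection{Notation and a priori estimates}

From now on $N$ is large, and $C$ denotes constants independent of $N$ and of the state. We write
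\[
c:=\pi\lambda\,,\quad p:=-i\nabla\,,\quad\langle k\rangle:=\sqrt{1+|k|^2}\,,\quad\hat f(k):=\int e^{-ik\cdot x}f\,dx\,,\quad\bar dk:=\frac{dk}{(2\pi)^2}\,,
\]
and $\|\cdot\|$ is always an $L^2$ norm. Given a state $\Psi$, the symbols $\Ex$ and $\mathbb P$ refer to the probability measure $|\Psi|^2dX$, and $\tau:=\frac1N\|\nabla\Psi\|^2$. We use the scales
\[
L=N^{-1/4},\quad k_0=N^{1/16},\quad k_1=N^2,\qquad\eps=N^{-\theta},\quad\ell=\eps^{16},\quad K=\eps^{-33}.
\]
Here $L$ is the correlation length and $\theta>0$ is small. The notation $a\lesssim b$ means that $a\le C\eps^{-q}\,b$ for an absolute constant $q$ which does not depend on $\theta$. In particular $\log N\lesssim1$. This symbol is used finitely many times. We can therefore fix an absolute constant $\theta$ such that \emph{each quantity shown below to be $\lesssim N^{-1/32}$ is $O(\eps^4)$}, and such that $K\le k_0/2$ and $L\le\ell$.

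Fix a radial Schwartz probability density $\zeta_1$ with $\hat\zeta_1$ supported in the unit disc, and let $\zeta=\ell^{-2}\zeta_1(\cdot/\ell)$. Let $Y\ge0$ be the Bessel kernel with $\hat Y=\langle Lk\rangle^{-3/2}$. To each configuration $X$ we associate
\[
\mu:=\frac1N\sum_i\delta_{x_i}\,,\qquad\rho:=\zeta*\mu\,,\qquad\mathcal Z:=\|\langle p\rangle^{1/4}\,Y*\mu\|\,.
\]
We call $\rho$ the \emph{empirical density}. It satisfies $0\le\rho\le C\ell^{-2}$, so that $|\log(\eps+\rho)|\le C\log N$.

\begin{lemma}\label{Lem:Kin}
For any state and any $g\in L^2(\R^2)$,
\begin{equation}\label{pair}
\frac1{N^2}\sum_{i\ne j}\Ex\,|g(x_i-x_j)|\le C\,\|g\|\sqrt\tau\,,
\end{equation}
and moreover $\Ex\,\mathcal Z\le C\,(1+\tau)$.
\end{lemma}

\begin{proof}
For~\eqref{pair}, use $\|\psi\|_4^2\le C\|\psi\|\,\|\nabla\psi\|$ in the variable $x_i$, and then the Cauchy-Schwarz inequality.

Next let $\hat\phi=\langle k\rangle^{1/4}\hat Y$, so that $\|\phi\|^2\le CL^{-5/2}\le CN$. With $v_i=\phi(\cdot-x_i)$ and $v=\frac1N\sum v_i$, we have $\mathcal Z=\|v\|$. The projection $h(v)=v/\max\{1,\|v\|\}$ onto the unit ball of $L^2$ is $1$-Lipschitz. With $h_i=h(v-v_i/N)$, we obtain
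\[
\mathcal Z\le1+\langle v,h(v)\rangle\le1+\frac{\|\phi\|^2}N+\frac1N\sum_i\langle v_i,h_i\rangle\,.
\]
The function $h_i$ does not depend on $x_i$. Let $\psi$ denote $\Psi$ as a function of $x_i$ alone. Since $W^{1,4/3}(\R^2)\subset H^{1/4}(\R^2)$,
\[
\int\langle v_i,h_i\rangle\,|\psi|^2\,dx_i=\langle\phi*|\psi|^2,h_i\rangle\le\big\||\psi|^2\big\|_{H^{1/4}}\le C\,\|\psi\|_{H^1}^2\,.
\]
It remains to integrate over the other variables.
\end{proof}

Let $\mathcal A=\{k_0\le|k|\le k_1\}$, and let $\mathfrak h$ be the space of real $L^2$ functions with Fourier transform supported in $\mathcal A$. On $\mathfrak h$, the operator $P:=-\Delta$ is bounded and invertible. If $\hat\eta=\one_{\mathcal A}$ and $\eta_i=\eta(\cdot-x_i)$, then $\langle\eta_i,f\rangle=f(x_i)$ for all $f\in\mathfrak h$. The truncated charge density and electric field are
\[
q:=\sum_ie_i\,\eta_i\in\mathfrak h\,,\qquad E:=-\nabla P^{-1}q\in\mathfrak h^2\,.
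\]
We recall the classical formula, with an improper integral at infinity,
\begin{equation}\label{log}
-\log|x|=2\pi\int\frac{\cos(k\cdot x)-\one_{|k|<k_*}}{|k|^2}\dk\,,\qquad k_*:=2\,e^{-\gamma_{\rm E}}\,.
\end{equation}
The next lemma is a version of Onsager's argument~\cite{Ons}. We say that a state is \emph{admissible} if $\langle\Psi,H_N\Psi\rangle\le N$.

\begin{lemma}\label{Lem:Ons}
For any state,
\begin{equation}\label{Ons}
\Ex\,\mathcal C\ge c\,\Ex\|E\|^2-\frac{\lambda N}2\log\frac{k_1}{k_*}-C\sqrt\tau\,.
\end{equation}
Consequently $H_N\ge-CN\log N$, and admissible states satisfy $\tau+\frac1N\,\Ex\|E\|^2\le C\log N$.
\end{lemma}

\begin{proof}
Write $-\log|x|=g_<+g_>$ by splitting~\eqref{log} at $|k|=k_1$. Then $g_<(0)=\log(k_1/k_*)$ and $\|g_>\|\le CN^{-2}$. Since $\sum e_i=0$,
\[
\frac\lambda2\sum_{i,j}e_ie_j\,g_<(x_i-x_j)=c\int_{|k|\le k_1}\Big|\sum_je_j\,e^{-ik\cdot x_j}\Big|^2\frac{\bar dk}{|k|^2}\ge c\,\|E\|^2\,.
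\]
We subtract the diagonal terms and apply~\eqref{pair} to $g_>$ to get~\eqref{Ons}. By~\eqref{Uplus} and~\eqref{pair}, the term involving $U$ is at least $-CN\sqrt\tau$. The other claims follow.
\end{proof}

For a constant density $m>0$, we set
\[
\omega=\sqrt{4cm}\,,\qquad\Omega_m(k)=\sqrt{|k|^4+\omega^2}\,,\qquad R_m(k)=\big(|k|^2+\Omega_m(k)\big)^{-1}.
\]
The substitution $|k|^2=\omega\sinh t$ gives
\begin{gather}
c\int\Big(2R_m-\frac{\one_{|k|>k_*}}{|k|^2}\Big)\dk=\bog(m)\,,\qquad
c\int\Big(\frac1{\Omega_m}-\frac{\one_{|k|>k_*}}{|k|^2}\Big)\dk=\bog(m)-\frac\lambda8\,,\label{Int1}\\
\int\frac{R_m^2}{\Omega_m}\dk=\frac1{8\pi\omega^2}\,.\label{Int2}
\end{gather}
The first integral is the energy per particle predicted by Bogoliubov's approximation. The logarithmic nonlinearity will come from the relation $\bog(N\varrho)=\bog(N)+\gamma\log\varrho$.

\subsection{An exact factorization}

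Completing a square with a vector field is a classical way to bound a Schr\"odinger operator from below. For a homogeneous gas, the natural field comes from the Jastrow factor of the random phase approximation~\cite{Gas}, but it leaves a three-body error term. This term cancels exactly if the constant density is replaced by the configuration itself. Let $m_0=\eps N$ and define the following operators on $\mathfrak h$, which depend on $X$:
\[
\nu:=\sum_i|\eta_i\rangle\langle\eta_i|\,,\qquad\Omega:=\big(P^2+4c\,(\nu+m_0)\big)^{1/2},\qquad R:=(P+\Omega)^{-1}\,.
\]
They act componentwise on $\mathfrak h^2$. We set
\[
F:=2c\,RE\,,\qquad A_i(X):=-e_i\,F(x_i)\,,\qquad a_{i,t}:=e^{-t\Omega}R\,\eta_i\,,\qquad b_t:=e^{-t\Omega}RE\,.
\]
For fixed $N$, the field $A=(A_1,\dots,A_N)$ is smooth and bounded on $\R^{2N}$, with bounded derivatives.

\begin{lemma}\label{Lem:Fact}
For any state,
\[
\|\nabla\Psi\|^2+c\,\Ex\|E\|^2=\sum_i\|(\nabla_i+A_i)\Psi\|^2+\Ex\Big[2c\sum_i\langle\eta_i,R\,\eta_i\rangle+m_0\|F\|^2+\mathcal R\Big]\,,
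\]
where $\mathcal R:=8c^2\sum_ie_i\int_0^\infty\dv(a_{i,t}\,b_t)(x_i)\,dt$.
\end{lemma}

\begin{proof}
Since $|A|^2=\langle F,\nu F\rangle$, the definition of $\Omega$ gives
\[
\|\Omega F\|^2=\|PF\|^2+4c\,|A|^2+4c\,m_0\|F\|^2\,.
\]
On the other hand $\Omega F=2cE-PF$. Comparing the two expressions, we find
\begin{equation}\label{Riccati}
|A|^2+m_0\|F\|^2=c\,\|E\|^2-\langle E,PF\rangle\,.
\end{equation}
The variable $x_i$ enters $A_i$ in three ways, so $\sum_i\dv_iA_i$ is a sum of three terms.

The point of evaluation gives $-\langle q,\dv F\rangle=-\langle PE,F\rangle$, because $PE=-\nabla q$.

The dependence of $E$ on $x_i$ gives $2c\sum_i\langle\eta_i,R\,\eta_i\rangle$, because $\dv_{x_i}E=e_i\,\Delta P^{-1}\eta_i=-e_i\,\eta_i$.

Finally, let $\partial$ be the derivative in one coordinate of $x_i$. From $\Omega\,\partial\Omega+(\partial\Omega)\,\Omega=4c\,\partial\nu$ we get
\[
\partial R=-4c\int_0^\infty R\,e^{-t\Omega}(\partial\nu)\,e^{-t\Omega}R\,dt\,,\qquad\langle f,(\partial\nu)\,g\rangle=\partial(fg)(x_i)\,.
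\]
Hence the dependence of $R$ on $x_i$ gives $\mathcal R$.

We conclude with~\eqref{Riccati} and the identity $\|(\nabla+A)\Psi\|^2=\|\nabla\Psi\|^2+\Ex\big[|A|^2-\dv A\big]$.
\end{proof}

\subsection{From the Coulomb energy to the entropy}

Let $\Pi_i$ be the projection $\one_{|p|\le K}$ in the variable $x_i$, and let $\tau_K:=\frac1N\sum_i\|\Pi_i\nabla_i\Psi\|^2$. As in~\cite{LS}, the point is to extract the correlation energy while keeping all the kinetic energy of the low momenta.

\begin{proposition}\label{Prop:Lower}
For any admissible state,
\[
\frac1N\langle\Psi,H_N^0\Psi\rangle-\bog(N)\ge\tau_K+\gamma\,\Ex\int\rho\log(\eps+\rho)\,dx-C\sqrt\eps\,.
\]
\end{proposition}

We estimate the terms of Lemma~\ref{Lem:Fact} in three lemmas. Let
\[
\omega_0=\sqrt{4cm_0}\,,\qquad\Lambda=(P^2+\omega_0^2)^{1/2}\,,\qquad y=\Lambda^{-1}\eta\,.
\]
Then $\omega_0^{-1}\lesssim N^{-1/2}$, $y(0)\le C\log N$ and $\|y\|\le C\omega_0^{-1/2}$. We have $\Omega^2\ge\Lambda^2\ge P\Lambda$, and $\Omega\ge\Lambda\ge\omega_0$ by operator monotonicity of the square root. The Cauchy-Schwarz inequality then gives, for $f\in\mathfrak h$,
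\begin{equation}\label{point}
\|f\|_\infty^2\le y(0)\,\|\Omega^{1/2}f\|^2\,,\qquad\|\nabla f\|_\infty^2\le y(0)\,\|\Omega f\|^2\,.
\end{equation}
Moreover $0\le R\le\Omega^{-1}$, so $\Omega^{1/2}R\,\Omega^{1/2}$ is a contraction and
\begin{equation}\label{Rbound}
\|\Omega^{1/2}R\,\eta_i\|^2\le y(0)\,,\qquad\|\Omega^{1/2}Rf\|^2\le\omega_0^{-1}\|f\|^2\,.
\end{equation}

\begin{lemma}\label{Lem:Rem}
For any admissible state, $\Ex\,|\mathcal R|\lesssim N^{7/8}$.
\end{lemma}

\begin{proof}
From~\eqref{point},~\eqref{Rbound} and $\int_0^\infty\|\Omega e^{-t\Omega}f\|^2dt=\frac12\|\Omega^{1/2}f\|^2$, we obtain
\begin{equation}\label{ab}
\|a_{i,t}\|_\infty\le y(0)\,e^{-t\omega_0}\,,\quad\int_0^\infty\|\nabla a_{i,t}\|_\infty^2\,dt\le y(0)^2\,,\quad\int_0^\infty\|\Omega b_t\|^2\,dt\le\frac{\|E\|^2}{\omega_0}\,.
\end{equation}
Since $4c\,\nu\le\Omega^2$, we have $\sum_i|b_t(x_i)|^2\le C\|\Omega b_t\|^2$. Let $\mathcal Y=\sum_{i,j}|y(x_i-x_j)|$. For suitable signs $s_i$,
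\[
\sum_i|\dv b_t(x_i)|=\Big\langle\Lambda^{-1/2}\sum_is_i\,\eta_i\,,\,\Lambda^{1/2}\dv b_t\Big\rangle\le\mathcal Y^{1/2}\,\|\Omega b_t\|\,.
\]
Expanding $\dv(a\,b)=\nabla a\cdot b+a\dv b$, we deduce that
\[
|\mathcal R|\le C\,y(0)\,\big(N^{1/2}\omega_0^{-1/2}+\mathcal Y^{1/2}\omega_0^{-1}\big)\,\|E\|\,.
\]
By~\eqref{pair} and Lemma~\ref{Lem:Ons}, $\Ex\,\mathcal Y\lesssim N^{7/4}$ and $\Ex\|E\|^2\lesssim N$. The claim follows.
\end{proof}

\begin{lemma}\label{Lem:Low}
For any admissible state, $\frac1N\sum_i\|(\nabla_i+A_i)\Psi\|^2\ge\tau_K-C\eps$.
\end{lemma}

\begin{proof}
Fix $i$ and denote by a prime the objects built from the configuration with particle $i$ removed. They do not depend on $x_i$. We have $\|E-E'\|^2\le C\log N$. Hence the event $G=\{\|E'\|\le N^{1/2+1/32}\}$ satisfies $\mathbb P(G^c)\lesssim N^{-1/16}$.

Since $\Omega(\Omega-\Omega')+(\Omega-\Omega')\Omega'=4c\,|\eta_i\rangle\langle\eta_i|$ and $R-R'=-R(\Omega-\Omega')R'$,
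\[
F(x_i)-F'(x_i)=2c\,\big(R(E-E')\big)(x_i)-8c^2\int_0^\infty a_{i,t}(x_i)\,b'_t(x_i)\,dt\,.
\]
By~\eqref{point}--\eqref{ab}, the modulus of the right side is $\lesssim N^{-1/4}+N^{-3/4}\|E'\|$, which is $\lesssim N^{-1/5}$ on $G$.

On $G$ we also have $\|F'\|\le2c\,\|E'\|/\omega_0\lesssim N^{1/32}$. The field $F'$ has no frequency below $k_0\ge2K$. So for $\psi\in H^1(\R^2)$, only $\psi_>=\one_{|p|\ge k_0/2}\,\psi$ contributes to $\one_{|p|\le K}(F'\psi)$, and
\[
\|\one_{|p|\le K}(F'\psi)\|\le CK\,\|F'\psi_>\|_1\le CK\,k_0^{-1}\|F'\|\,\|\nabla\psi\|\lesssim N^{-1/32}\,\|\nabla\psi\|\,.
\]
Finally $\one_G$ commutes with $\Pi_i\nabla_i$, so $\|\one_{G^c}\Pi_i\nabla_i\Psi\|\le K\,\mathbb P(G^c)^{1/2}$. Altogether,
\[
\|\Pi_i\nabla_i\Psi\|\le\|(\nabla_i+A_i)\Psi\|+r_i\quad\mbox{with}\quad0\le r_i\lesssim N^{-1/32}\big(1+\|\nabla_i\Psi\|\big)\,.
\]
The left side is at most $K$. Thus $\|(\nabla_i+A_i)\Psi\|^2\ge\|\Pi_i\nabla_i\Psi\|^2-2Kr_i$, and we average over $i$.
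\end{proof}

The last of the three lemmas is deterministic. It concerns the \emph{self-energies}
\[
\mathcal S_i:=2c\,\langle\eta_i,R\,\eta_i\rangle-\frac\lambda2\log\frac{k_1}{k_*}\,.
\]

\begin{lemma}\label{Lem:Self}
If $\mathcal Z\le1/\eps$, then $\frac1N\sum_i\mathcal S_i\ge\bog(N)+\gamma\int\rho\log(\eps+\rho)\,dx-C\eps$.
\end{lemma}

\begin{proof}
\emph{Step 1: a tangent inequality.} Let $0\le\varrho\le\|\zeta\|_\infty$ and $m=N(\eps+\varrho)$. We regard $\Omega_m$ and $R_m$ as Fourier multipliers on $\mathfrak h$ and set $D=\Omega-\Omega_m$. Then
\[
\Omega_mD+D\,\Omega_m=\Omega^2-\Omega_m^2-D^2\le4c\,(\nu+m_0-m)\,,
\]
and therefore
\[
D\le4c\int_0^\infty e^{-t\Omega_m}(\nu+m_0-m)\,e^{-t\Omega_m}\,dt\,.
\]
Expanding $(R-R_m)R^{-1}(R-R_m)\ge0$ gives $R\ge R_m-R_mDR_m$. With $f_t=e^{-t\Omega_m}R_m\,\eta$, we conclude that
\begin{equation}\label{tangent}
2c\,\langle\eta_i,R\,\eta_i\rangle\ge2c\int_{\mathcal A}R_m\dk-8c^2\int_0^\infty\Big(\sum_jf_t(x_i-x_j)^2-N\varrho\,\|f_t\|^2\Big)\,dt\,.
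\end{equation}

\emph{Step 2: removal of the cut-offs.} Let $\hat g_t=e^{-t\Omega_m}R_m$ on the whole of $\R^2$. By~\eqref{Int2},
\[
8c^2\int_0^\infty g_t(x)^2\,dt=\frac\lambda{8m}\,\kappa_m(x)\,,
\]
where $\kappa_m$ is a probability density. By Minkowski's inequality, for every $x$,
\[
\Big(\int_0^\infty|f_t(x)-g_t(x)|^2dt\Big)^{1/2}\le\int_{\mathcal A^c}\Omega_m^{-3/2}\dk\le C\big(k_0^2\,\omega_0^{-3/2}+k_1^{-1}\big)\lesssim N^{-5/8}\,.
\]
In the sum over $j$ in~\eqref{tangent}, we can thus replace $f_t^2$ by $(1+\eps)\,g_t^2$ at a total cost $\lesssim N^{-1/4}$. For the other two terms we use~\eqref{Int1} and~\eqref{Int2}. There the cut-offs cost at most $C(k_0^2/\omega_0+m/k_1^4)\lesssim N^{-3/8}$. This yields
\begin{align}
\mathcal S_i&\ge\bog(m)-\frac\lambda8\,\frac{(1+\eps)\,\kappa_m*\mu(x_i)-\varrho}{\eps+\varrho}-C\eps\notag\\
&\ge\bog(N)+\gamma\log(\eps+\varrho)-\frac C\eps\,\big|\kappa_m*\mu(x_i)-\varrho\big|-C\eps\,.\label{Si}
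\end{align}

\emph{Step 3: the kernel.} By scaling, $\hat\kappa_m(k)=\hat\kappa(k/\sqrt\omega)$. With $o(k)=\sqrt{1+|k|^4}$ and $r(k)=1/(|k|^2+o(k))$,
\[
\hat\kappa(\xi)=16\pi\int\frac{r(k)\,r(k+\xi)}{o(k)+o(k+\xi)}\dk\,.
\]
The denominator is at least $C^{-1}\max\{\langle\xi\rangle^2,\langle k+\xi\rangle^2\}$. Therefore
\begin{equation}\label{kappa}
|\nabla\hat\kappa(\xi)|\le C\langle\xi\rangle^{-2}\int\langle k\rangle^{-2}\langle k+\xi\rangle^{-3}\,dk\le C\langle\xi\rangle^{-4}\,.
\end{equation}
In particular $|\hat\kappa(\xi)|\le C\langle\xi\rangle^{-3}$ and $|1-\hat\kappa(\xi)|\le C|\xi|$.

\emph{Step 4: averaging.} In~\eqref{Si} we take $\varrho=\rho(x_i+z)$, integrate against $\zeta(z)\,dz$ and average over $i$. The logarithmic term becomes $\gamma\int\rho\log(\eps+\rho)$. Both $m$ and $N$ lie in an interval $J=[\eps N,CN\ell^{-2}]$. So the average of $|\kappa_m*\mu(x_i)-\varrho|$ is at most
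\begin{equation}\label{twoerr}
\int\mathcal D\big[\kappa_N-\zeta(\cdot+z)\big]\,\zeta(z)\,dz+\int_J\mathcal D\big[m\,\partial_m\kappa_m\big]\,\frac{dm}m\,,\qquad\mathcal D[\phi]:=\int|\phi*\mu|\,d\mu\,.
\end{equation}
Since $Y\ge0$, we have $|\phi*\mu|\le Y*\big|\langle Lp\rangle^{3/2}\phi*\mu\big|$, and hence
\[
\mathcal D[\phi]\le\|Y*\mu\|\,\big\|\langle Lp\rangle^{3/2}\phi*\mu\big\|\le\mathcal Z^2\,\sup_k|\hat\phi(k)|\,\langle Lk\rangle^3\langle k\rangle^{-1/4}\,.
\]
For $\phi=\kappa_N-\zeta(\cdot+z)$, Step~3 and $L\le\ell$ give $|\hat\phi|\langle Lk\rangle^3\le C\min\{1,(\ell+|z|)|k|\}$. The supremum is then at most $C(\ell+|z|)^{1/4}$. For $\phi=m\,\partial_m\kappa_m$, \eqref{kappa} gives $|\hat\phi|\langle Lk\rangle^3\lesssim\min\{1,L|k|\}$, and the supremum is $\lesssim N^{-1/16}$. Thus~\eqref{twoerr} is at most $C\eps^4\mathcal Z^2\le C\eps^2$, which proves the lemma.
\end{proof}

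\begin{proof}[Proof of Proposition~\ref{Prop:Lower}]
By~\eqref{Ons} and Lemmas~\ref{Lem:Fact}, \ref{Lem:Rem} and~\ref{Lem:Low},
\[
\frac1N\langle\Psi,H_N^0\Psi\rangle\ge\tau_K+\frac1N\sum_i\Ex\,\mathcal S_i-C\eps\,.
\]
By Lemmas~\ref{Lem:Kin} and~\ref{Lem:Ons}, the event $\{\mathcal Z>1/\eps\}$ has probability at most $C\eps\log N$. On this event, the inequality of Lemma~\ref{Lem:Self} holds up to an error $C\log N$, because $R\ge0$. The total error is at most $C\eps(\log N)^2\le C\sqrt\eps$.
\end{proof}

\subsection{A many-body logarithmic Sobolev inequality}

We associate to each configuration the compactly supported Lipschitz function
\[
w:=\big(\sqrt{\eps+\rho}-2\sqrt\eps\,\big)_+\,,\qquad M:=\|w\|^2\le1\,,\qquad u_X:=w/\sqrt M\,.
\]
If $M=0$ we set $u_X=u_\star$. The next result requires neither confinement nor condensation.

\begin{theorem}\label{Thm:LSI}
Assume~\eqref{S}. For any admissible state,
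\[
\mathcal E_N[\Psi]\ge\mathcal I+\Ex\Big[M^2\big(\mathcal E[u_X]-\mathcal I\big)+1-M\Big]-C\eps^{1/5}\,.
\]
\end{theorem}

\begin{proof}
\emph{Step 1: kinetic energy.} Let $B_i=\frac12\big(\zeta*\nabla\log(\eps+\rho)\big)(x_i)$. Moving the derivatives onto $\zeta$, and using $\nabla_{x_i}\rho=-\frac1N\nabla\zeta(\cdot-x_i)$, we find that $|B_i|+|\nabla_iB_i|\le C\ell^{-2}\log N$ and
\[
-\frac1N\sum_i\dv_iB_i\ge\frac12\int\frac{|\nabla\rho|^2}{\eps+\rho}-\frac{\|\nabla\zeta\|^2}{2N\eps}\,.
\]
The last term is $\lesssim1/N$. By Jensen's inequality, $\frac1N\sum_i|B_i|^2\le\frac14\int|\nabla\rho|^2/(\eps+\rho)$. On the other hand,
\begin{align*}
\Ex\big[-\dv_iB_i-|B_i|^2\big]&=2\operatorname{Re}\langle B_i\Psi,\nabla_i\Psi\rangle-\|B_i\Psi\|^2\\
&\le\|\Pi_i\nabla_i\Psi\|^2+\frac2K\,\|\nabla_i(B_i\Psi)\|\,\|\nabla_i\Psi\|\,.
\end{align*}
Since $K\ell^2=1/\eps$ and $\tau\le C\log N$, we obtain
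\[
\Ex\|\nabla w\|^2\le\frac14\,\Ex\int\frac{|\nabla\rho|^2}{\eps+\rho}\le\tau_K+C\sqrt\eps\,.
\]

\emph{Step 2: entropy.} Let $d=\rho-w^2$, so that $\int d=1-M$. Where $w>0$ we have $d=4\sqrt\eps\,w+3\eps$, and elsewhere $d=\rho\le3\eps$. Hence $0\le d\le6\sqrt{\eps\rho}$, and
\[
w^2\log(\eps+\rho)\le w^2\log w^2+4\sqrt\eps\,w\le w^2\log w^2+d\,.
\]
Where $\rho\le\sqrt\eps$ we have $\log(\eps+\rho)\le\log(2\sqrt\eps)$, and elsewhere $d\le6\,\eps^{1/4}\rho$. Therefore
\[
\int\rho\log(\eps+\rho)\le\int w^2\log w^2+(1-M)\big(1+\log(2\sqrt\eps)\big)+C\eps^{1/4}\log N\,.
\]

\emph{Step 3: potential energy.} We have $|\zeta*V-V|\le C\ell$. By~\eqref{log}, the difference between $\log|\cdot|$ and $\zeta*\zeta*\log|\cdot|$ has $L^2$ norm at most $C\ell$. So~\eqref{pair} gives
\[
\Ex\,\frac1{N(N-1)}\sum_{i\ne j}U(x_i,x_j)\ge\Ex\iint U\rho_2-C\ell\,(1+\sqrt\tau)\,,
\]
where $\rho_2(x,y):=\frac1{N(N-1)}\sum_{i\ne j}\zeta(x-x_i)\,\zeta(y-x_j)$. Since $\|\zeta\|_\infty/N\le3\eps$ and $w^2\le(\rho-3\eps)_+$,
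\[
w^2\otimes w^2\le\rho_2\le\tfrac N{N-1}\,\rho\otimes\rho\,.
\]
We use the left inequality for the term $U_+\ge0$ and the right one for the term $-\beta_-\log_-|x-y|$. As $\log_-|\cdot|\in L^2$, this gives
\[
\iint U\,(\rho_2-w^2\otimes w^2)\ge-C\big(\|d\|+\|\rho\|/N\big)\ge-C\sqrt\eps\,.
\]

\emph{Step 4: normalization.} Since $\gamma M\log M\ge0$,
\begin{align*}
\|\nabla w\|^2+\gamma\int w^2\log w^2+\iint U\,w^2\otimes w^2&\ge M^2\,\mathcal E[u_X]+M(1-M)\,\mathcal E_0[u_X]\\
&\ge\mathcal I+M^2\big(\mathcal E[u_X]-\mathcal I\big)-C\,(1-M)\,.
\end{align*}
We combine the four steps with Proposition~\ref{Prop:Lower}. The resulting coefficient of $1-M$ is $\frac\lambda{16}\log\frac1\eps-C$, which exceeds $1$ for large $N$.
\end{proof}

Since $\bog(N)\to-\infty$, non-admissible states have $\mathcal E_N[\Psi]\ge\mathcal I$ for large $N$. Hence
\begin{equation}\label{inf}
\inf\mathcal E_N\ge\mathcal I-C\eps^{1/5}\,.
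\end{equation}
The dilation $\Psi\mapsto s^N\Psi(s\,\cdot)$ multiplies $\tau$ by $s^2$ and adds $-\frac{\lambda N}2\log s$ to $\Ex\,\mathcal C$, because $\sum_{i<j}e_ie_j=-N/2$. Taking $s^2=1/2$ and using~\eqref{inf} with $\alpha=\beta=0$, we get $\frac\tau2+\frac1N\Ex\,\mathcal C\ge\bog(N)-C$. Thus $\mathcal E_N[\Psi]\ge\frac\tau2-C-C\sqrt\tau$, and every state satisfies
\begin{equation}\label{tau}
\tau\le C\,\big(1+\mathcal E_N[\Psi]_+\big)\,.
\end{equation}

\subsection{Correlated trial states}

The reduced density matrix $\Gamma^{(k)}_\Psi$ is obtained by taking the partial trace of $|\Psi\rangle\langle\Psi|$ onto $k$ distinct particles, and averaging over all ordered choices of these particles. It has trace one. We write $\Gamma_\Psi=\Gamma^{(1)}_\Psi$.

Our upper bound adapts the Bogoliubov states used in $\R^3$ by Dyson~\cite{Dys} and Solovej~\cite{Sol}. In the plane the total charge requires extra care, since a net charge of order $\sqrt N$ already changes the energy at order $N$.

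\begin{proposition}\label{Prop:Upper}
Let $2\le r\le\log N$. Let $f\ge0$ be supported in $\{|x|\le r-1\}$, with $\|f\|=1$ and $\|f\|_{W^{1,\infty}}\le C_0$. For $N$ large, there is a real-valued state $\Psi$ such that
\[
\frac1N\langle\Psi,H_N^0\Psi\rangle-\bog(N)\le\mathcal E_0[f]+CN^{-1/9}\,,\qquad\langle f,\Gamma_\Psi f\rangle\ge1-N^{-1/8}\,,
\]
where the constants depend only on $\lambda$ and $C_0$. In this state, each particle lies either within distance $2N^{-1/8}$ of the support of $f$ or in the annulus $\{r<|x|<r+1\}$.
\end{proposition}

\begin{proof}
We write $\widetilde O$ for bounds up to a fixed power of $\log N$. Let $n=N-N^{3/4}$ and $s=N^{-1/8}$.

\emph{Step 1: a state in Fock space.} Let $\chi$ be real, smooth and supported in $\{|x|\le s\}$, with $\|\chi\|=1$ and $\|\nabla\chi\|\le C/s$. Put
\[
\chi_z=\chi(\cdot-z)\,,\qquad\bar\rho(z)=\|f\chi_z\|^2\,,\qquad S=\{\bar\rho>0\}\,,\qquad m(z)=n\,\big(\bar\rho(z)+s\big)\,.
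\]
Then $\int\bar\rho=1$, $|\bar\rho-f^2|\le Cs$ and $|S|=\widetilde O(1)$. Let $\hat h_m=1-|k|^2/\Omega_m$. We have $h_m(x)=\omega\,h(\sqrt\omega\,x)$ and $\int h=1$. The function $h$ is bounded and rapidly decreasing, because $\hat h$ is smooth and integrable together with all its derivatives. Define
\[
\mathsf c_z(k)=1-\big(1-\tfrac1N\big)\,\one_S(z)\,\hat h_{m(z)}(k)\,,\qquad\mathsf C=\int\chi_z\,\mathsf c_z(p)\,\chi_z\,dz\,.
\]
The operator $\mathsf C$ is real, $1/N\le\mathsf C\le1$, and $1-\mathsf C$ has finite trace. Let $G(t)=\frac14(t+t^{-1}-2)$ and $\mathsf G=G(\mathsf C)$. Since $G$ is operator convex,
\[
0\le\mathsf G\le\int_S\chi_z\,G\big(\mathsf c_z(p)\big)\,\chi_z\,dz\,.
\]
On $S$ we have $\mathsf c_z\ge\max\{1/N,|k|^2/\Omega_m\}$, and $G$ decreases on $(0,1]$. With~\eqref{Int2}, this gives
\[
\int G(\mathsf c_z)\dk\le C\sqrt m\,\log N\,,\qquad\int|k|^2\,G(\mathsf c_z)\dk\le\int\frac{\omega^4R_m^2}{4\,\Omega_m}\dk=\frac{\lambda m}8\,.
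\]
Since $\|\nabla(\chi_ze^{ik\cdot x})\|^2=|k|^2+\|\nabla\chi\|^2$, it follows that
\begin{equation}\label{TrG}
\Tr\mathsf G=\widetilde O(N^{1/2})\,,\qquad\Tr(-\Delta\,\mathsf G)\le\frac{\lambda n}8+\widetilde O(N^{7/8})\,.
\end{equation}

Let $a_\pm$ be the annihilation operators of the two species, $a=(a_++a_-)/\sqrt2$ and $b=(a_+-a_-)/\sqrt2$. Let $\Phi$ be the product of the coherent state of the field $a$ with amplitude $\sqrt n\,f$ and of the squeezed vacuum of the field $b$ with
\[
\langle b^*(x)\,b(y)\rangle=\mathsf G(x,y)\,,\qquad\langle b(x)\,b(y)\rangle=\tfrac14\,(\mathsf C-\mathsf C^{-1})(x,y)\,.
\]
The latter is a product of one-mode squeezed states in a real eigenbasis of $\mathsf C$; see~\cite[Sections~2 and~3]{Sol}. The components of $\Phi$ are real and all particles lie within distance $2s$ of the support of $f$. In the rest of the proof, brackets denote expectations in $\Phi$.

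\emph{Step 2: its energy.} The kinetic energy is $n\|\nabla f\|^2+\Tr(-\Delta\,\mathsf G)$. The charge density is $a^*b+b^*a$, and in normal ordered products $a$ can be replaced by $\sqrt n\,f$. So for $g=1$ or $g=-\log|\cdot|$,
\begin{align*}
\Big\langle\sum_{i\ne j}e_ie_j\,g(x_i-x_j)\Big\rangle&=n\iint g(x-y)\,f(x)\,f(y)\,(\mathsf C-1)(x,y)\,dx\,dy\\
&=-n\big(1-\tfrac1N\big)\int_S\big\langle f\chi_z,(g\,h_{m(z)})*(f\chi_z)\big\rangle_{L^2}\,dz\\
&=-n\int_S\bar\rho(z)\Big(\int g\,h_{m(z)}\Big)\,dz+\widetilde O(N^{7/8})\,.
\end{align*}
In the last step we used $\big|\langle\phi,v*\phi\rangle_{L^2}-\|\phi\|^2\int v\big|\le\|\nabla\phi\|^2\int|x|^2|v|$ for real $\phi$, together with
\[
\int\|\nabla(f\chi_z)\|^2dz\le Cs^{-2}\,,\qquad\int|x|^2\,|g\,h_{m(z)}|=\widetilde O\big((Ns)^{-1/2}\big)\,.
\]
By~\eqref{log} and~\eqref{Int1}, $\frac\lambda2\int h_m\log|x|=\bog(m)-\frac\lambda8$. The term $-\lambda/8$ cancels the main term of~\eqref{TrG}. Also $\int\bar\rho\log(\bar\rho+s)=\int f^2\log f^2+\widetilde O(s)$. The total energy of $\Phi$ is therefore at most
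\begin{equation}\label{GC}
N\big(\bog(N)+\mathcal E_0[f]\big)+\widetilde O(N^{7/8})\,.
\end{equation}

The particle number $\mathcal N$ has mean $n+\Tr\mathsf G$ and variance $n+2\Tr(\mathsf G+\mathsf G^2)=\widetilde O(N)$. The choice $g=1$ shows that the total charge $Q$ satisfies $\langle Q^2\rangle=\widetilde O(N^{7/8})$. The number $\mathcal N_\perp$ of particles outside the orbital $f$ satisfies $\langle\mathcal N_\perp\rangle\le\Tr\mathsf G$.

\emph{Step 3: fixing the particle numbers.} Decompose $\Phi$ into sectors with fixed $(\mathcal N,Q)$. The energy and $\mathcal N_\perp$ preserve these sectors. In each of them, let $N'=\max\{N,\mathcal N+|Q|\}$ and add $j=N'-\mathcal N$ particles with total charge $-Q$. All new particles occupy one real radial orbital $\varphi\in C_c^\infty(\{r<|x|<r+1\})$, with $\|\nabla\varphi\|\le C$.

The supports are disjoint, so symmetrization does not change the energy. By Newton's theorem, the potential of $\varphi^2$ is constant in $\{|x|\le r\}$. The energy thus changes by at most $C(Q^2+j)\log(r+1)$. As $\langle j\rangle=O(N^{3/4})$, the weighted average of the energies of the completed states still obeys~\eqref{GC}.

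Call a sector \emph{bad} if $N'>N$, or if the expectation of $j+\mathcal N_\perp$ in it exceeds $N^{7/8}$. By the inequalities of Chebyshev and Markov, bad sectors have total weight $O(N^{-1/8})$. Every completed state is neutral, so by Lemma~\ref{Lem:Ons} its energy is at least
\[
-CN'\log N'\ge-C\log N\,\big(N+(N'-N)^2/N\big)\,.
\]
Since $\langle(N'-N)^2\rangle=\widetilde O(N)$, bad sectors contribute at least $-\widetilde O(N^{7/8})$ to the average. The quantity~\eqref{GC} is $\widetilde O(N)$. Hence one of the remaining sectors obeys~\eqref{GC}, with a larger constant in the error. Its completed state has all the required properties.
\end{proof}

\section{The large $N$ limit and the Schr\"odinger energy}\label{Sec:Limit}

\subsection{Dyson's formula in dimension two}

We begin with the pure Coulomb gas. Let $\mathsf E_N$ be the infimum of $\langle\Psi,H_N^0\Psi\rangle$ over all states.

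\begin{theorem}\label{Thm:Dyson}
There is an absolute constant $\delta>0$ such that, for any $\lambda>0$, as the even integer $N$ tends to infinity,
\[
\mathsf E_N=-\frac\lambda8\,N\log N+\frac\lambda8\Big(3-4\gamma_{\rm E}+\log\frac{128}{\lambda^2}\Big)N+O(N^{1-\delta})\,.
\]
Moreover, in any state $\Psi$, the empirical density satisfies
\begin{equation}\label{stab}
\Ex\inf_{a\in\R^2}\big\|\rho-u_\star^2(\cdot-a)\big\|_1^2\le C\,\Big(\frac{\langle\Psi,H_N^0\Psi\rangle-\mathsf E_N}N+N^{-\delta}\Big)\,.
\end{equation}
\end{theorem}

The right side of~\eqref{stab} is conserved by $e^{-itH_N^0}$. A gas of low energy therefore has the shape of a Gausson, uniformly for all times.

\begin{proof}
Take $\alpha=\beta=0$ and $\delta=\theta/5$. The first claim is that $\mathsf E_N/N=\bog(N)+\mathcal I_0+O(N^{-\delta})$. The lower bound is~\eqref{inf}. For the upper bound, apply Proposition~\ref{Prop:Upper} to the normalized multiple $f$ of $(u_\star-1/N)_+$. Its support has radius $O(\sqrt{\log N})$, and $\mathcal E_0[f]=\mathcal I_0+O(N^{-1/2})$.

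For~\eqref{stab} we may assume that $\Psi$ is admissible, since the left side is at most $4$ and $\mathsf E_N\le0$. We use the stability theorem of~\cite[Corollary~1.2]{DEFFL}: with $d\mathsf g=e^{-\pi|x|^2}dx$, there is $c_0>0$ such that
\[
\int|\nabla v|^2\,d\mathsf g-\pi\int v^2\log v^2\,d\mathsf g\ge c_0\inf_{b\in\R^2,\ t\in\R}\int(v-t\,e^{b\cdot x})^2\,d\mathsf g
\]
for all real $v\in H^1(d\mathsf g)$ with $\int v^2d\mathsf g=1$. After the substitution $u=v\,e^{-\pi|x|^2/2}$ and a scaling, this gives for the nonnegative function $u_X$
\[
\inf_a\|u_X-u_\star(\cdot-a)\|^2\le C\,\big(\mathcal E_0[u_X]-\mathcal I_0\big)\,.
\]
Since $\|\rho-u_\star^2(\cdot-a)\|_1\le2(1-M)+2M\|u_X-u_\star(\cdot-a)\|$, Theorem~\ref{Thm:LSI} implies~\eqref{stab}.
\end{proof}

\subsection{Convergence of the energy and condensation}

A sequence of states $(\Psi_N)$ \emph{condenses on} a normalized function $u\in L^2(\R^2)$ if $\Gamma_{\Psi_N}\to|u\rangle\langle u|$ in trace norm. It is \emph{tight} if the densities of the $\Gamma_{\Psi_N}$ form a tight family of probability measures.

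\begin{theorem}\label{Thm:Main}
Let $\gamma=-\lambda/8<0$, $\alpha\ge0$ and $\beta\le2\alpha$.
\begin{enumerate}
\item[(i)] For every normalized $u\in L^2(\R^2;\mathbb C)$ and every sequence which condenses on $u$,
\[
\liminf_{N\to\infty}\mathcal E_N[\Psi_N]\ge\mathcal E[u]\,.
\]
For every such $u$, there is a sequence which condenses on $u$ with $\mathcal E_N[\Psi_N]\to\mathcal E[u]$.
\item[(ii)] The ground state energies converge: $\inf\mathcal E_N\to\mathcal I$.
\item[(iii)] Assume that $\mathcal E_N[\Psi_N]\to\mathcal I$ and that $(\Psi_N)$ is tight; the latter is automatic if $\alpha>0$ and $\beta<2\alpha$. Then there are a subsequence and a probability measure $\mathfrak m$ on the set of positive minimizers of $\mathcal E$ such that, in trace norm,
\[
\Gamma^{(k)}_{\Psi_N}\to\int|u^{\otimes k}\rangle\langle u^{\otimes k}|\,d\mathfrak m(u)\quad\forall\,k\ge1\,.
\]
\end{enumerate}
\end{theorem}

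For $\alpha=\beta=0$, the positive minimizers are the translates of $u_\star$, by~\cite{Car}.

In the spirit of~\cite{LNR}, we use the quantum de Finetti theorem of St{\o}rmer~\cite{Sto} and Hudson and Moody~\cite{HM}. It states that a sequence of permutation invariant density operators $\Gamma^{(k)}$, consistent under partial traces, has the form $\int\sigma^{\otimes k}\,d\mathfrak m(\sigma)$, where $\mathfrak m$ is a probability measure on one-body density operators. We denote the density of $\sigma$ by $\rho_\sigma$ and set
\[
\mathcal F[\sigma]:=\Tr(-\Delta\,\sigma)+\iint U\,\rho_\sigma\otimes\rho_\sigma+\gamma\int\rho_\sigma\log\rho_\sigma\,.
\]

\begin{lemma}\label{Lem:lsc}
Let $(\Psi_N)$ be tight, with $\sup_N\mathcal E_N[\Psi_N]<\infty$. Along a subsequence, $\Gamma^{(k)}_{\Psi_N}\to\int\sigma^{\otimes k}d\mathfrak m$ in trace norm for all $k$, with $\int\Tr(-\Delta\,\sigma)\,d\mathfrak m<\infty$, and
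\[
\liminf\mathcal E_N[\Psi_N]\ge\int\mathcal F[\sigma]\,d\mathfrak m(\sigma)\,.
\]
Moreover the empirical density $\rho$ converges in law to $\rho_\sigma$, in $L^1\cap L^2$.
\end{lemma}

\begin{proof}
By~\eqref{tau}, $\tau$ is bounded. Together with tightness, this makes each sequence $(\Gamma^{(k)}_{\Psi_N})_N$ precompact in trace norm. A diagonal argument and the de Finetti theorem provide $\mathfrak m$. The states are admissible for large $N$, so Proposition~\ref{Prop:Lower} applies. We pass to the limit in each term.

Since $K\to\infty$, we have $\liminf\tau_K\ge\int\Tr(-\Delta\,\sigma)\,d\mathfrak m$.

The two-body densities converge in $L^1$. The term $U_+\ge0$ is then lower semicontinuous. The term $\log_-|x-y|$ converges, because its second moment is bounded by~\eqref{pair}.

For the entropy, we observe that $\Ex\|\rho\|_{H^{1/4}}\le C\,\Ex\,\mathcal Z\le C$ and that the measures $\Ex\rho$ are tight. By Rellich's theorem, the laws of $\rho$ are tight in $L^1\cap L^2$. For $\varphi_1,\dots,\varphi_k\in C_c(\R^2)$, the convergence of $\Gamma^{(k)}_{\Psi_N}$ gives
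\[
\Ex\prod_{j=1}^k\int\varphi_j\,\rho\ \longrightarrow\ \int\Big(\prod_{j=1}^k\int\varphi_j\,\rho_\sigma\Big)\,d\mathfrak m(\sigma)\,,
\]
which identifies the limiting law. For $a>0$, the functional $\int\rho\log(a+\rho)$ is continuous on probability densities in $L^1\cap L^2$. It lies between $\log a$ and $\log(a+\|\rho\|^2)$, so it is uniformly integrable. Thus
\[
\limsup\Ex\int\rho\log(\eps+\rho)\le\iint\rho_\sigma\log(a+\rho_\sigma)\,dx\,d\mathfrak m(\sigma)\,.
\]
We let $a\downarrow0$ by monotone convergence and recall that $\gamma<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
For the lower bound in (i), we apply Lemma~\ref{Lem:lsc} to a subsequence which realizes the lower limit, if this limit is finite. Since $|u\rangle\langle u|$ is an extreme point of the set of density operators, $\mathfrak m$ is the Dirac mass at this point, where $\mathcal F$ equals $\mathcal E[u]$.

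For the second claim of (i), let first $u=f\,\mathsf z$. Here $f\ge0$ is Lipschitz with compact support, and $\mathsf z$ is smooth with $|\mathsf z|=1$ near that support. Take $\Psi$ from Proposition~\ref{Prop:Upper}, with a fixed large $r$. Extend $\mathsf z$ smoothly so that it equals $1$ on the annulus, and put $\Psi_N=\Psi\prod_i\mathsf z(x_i)$. This sequence condenses on $u$. As $\Psi$ is real, the phases add
\[
\Tr\big(|\nabla\mathsf z|^2\,\Gamma_\Psi\big)\to\int f^2|\nabla\mathsf z|^2=\|\nabla u\|^2-\|\nabla f\|^2
\]
to the kinetic energy per particle. The particles stay in a fixed disc, and $\tau$ is bounded by~\eqref{tau} with $\alpha=\beta=0$. So the term involving $U$ converges, by~\eqref{pair}. Hence $\limsup\mathcal E_N[\Psi_N]\le\mathcal E[u]$.

Any $u$ with $\mathcal E[u]<\infty$ is a limit of such functions, in $H^1$ and in energy. Indeed, we first cut $u$ off at infinity, using dominated convergence. On functions supported in a fixed disc, $\mathcal E$ is continuous in $H^1$, so we may next assume that $u$ is smooth. Finally we replace $u$ by $(|u|-t)_+\,u/|u|$, normalize, and let $t\downarrow0$. A diagonal argument and the lower bound complete the proof of (i). If $\mathcal E[u]=+\infty$, an approximation in $L^2$ suffices.

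Part (ii) follows from (i) and~\eqref{inf}.

We turn to (iii). If $\alpha>0$ and $\beta<2\alpha$, then~\eqref{Uplus},~\eqref{pair},~\eqref{tau} and Theorem~\ref{Thm:Dyson} show that $\Tr(V\,\Gamma_{\Psi_N})$ is bounded, which gives tightness. The inequality $\Tr(-\Delta\,\sigma)\ge\|\nabla\sqrt{\rho_\sigma}\|^2$ of~\cite{HO} shows that $\mathcal F[\sigma]\ge\mathcal E[\sqrt{\rho_\sigma}]\ge\mathcal I$. By Lemma~\ref{Lem:lsc}, both inequalities are equalities for $\mathfrak m$-almost every $\sigma$.

Fix such a $\sigma$. Then $u=\sqrt{\rho_\sigma}$ is a minimizer, so for some $\Lambda_0\in\R$,
\[
-\Delta u+2\Big(\int U(\cdot,y)\,u(y)^2\,dy\Big)u+\gamma\,u\log u^2=\Lambda_0\,u\,.
\]
The potential in parentheses is locally bounded. This holds because $\mathcal E[u]$ is finite, $u\in L^4$, and $U(x,y)=(2\alpha-\beta)\log|y|+O(1)$ as $|y|\to\infty$, locally uniformly in $x$. On any disc we thus have $\Delta u\le B(u)$ on $\{0<u<1/e\}$, with $B(s)=Cs|\log s|$. This function is increasing on $(0,1/e)$ and satisfies $\int_0(sB(s))^{-1/2}ds=\infty$. Under these conditions, the strong maximum principle of V\'azquez~\cite[Theorem~1]{Vaz} states that $u$ is bounded away from zero on compact sets.

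We can therefore write $\sigma=\sum_j|uh_j\rangle\langle uh_j|$ with $h_j\in H^1_{\rm loc}$ and $\sum_j|h_j|^2=1$. Then
\[
0=\Tr(-\Delta\,\sigma)-\|\nabla u\|^2=\sum_j\int u^2\,|\nabla h_j|^2\,.
\]
All $h_j$ are constant, and $\sigma=|u\rangle\langle u|$.
\end{proof}

As a consequence, the linear many-body flow reproduces the ground state standing waves of the nonlinear equation. Here $H_N$ is the self-adjoint operator defined by the quadratic form.

\begin{corollary}\label{Cor:Dyn}
Let $u$ be a positive minimizer of $\mathcal E$. If $(\Psi_N)$ condenses on $u$ and $\mathcal E_N[\Psi_N]\to\mathcal I$, then $(e^{-itH_N}\Psi_N)$ condenses on $u$ for every $t\in\R$.
\end{corollary}

For $\alpha=\beta=0$, a Galilean boost gives the same statement for the travelling Gaussons $e^{iv\cdot x}\,u_\star(x-2vt)$.

\begin{proof}
Let $\Psi=e^{-itH_N}\Psi_N$ and $\mathbf j=\operatorname{Im}(\overline\Psi\,\nabla\Psi)$. By conservation of energy and Theorem~\ref{Thm:Main}~(ii),
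\[
\frac1N\int\frac{|\mathbf j|^2}{|\Psi|^2}=\mathcal E_N[\Psi]-\mathcal E_N[|\Psi|]\le\mathcal E_N[\Psi_N]-\inf\mathcal E_N\to0\,.
\]
For $\varphi\in C_c^\infty(\R^2)$, let $G(X)=\big|\int\varphi\,d\mu-\int\varphi\,u^2\big|$. Then $|\nabla G|\le CN^{-1/2}$, so $\frac d{dt}\,\Ex\,G=2\int\nabla G\cdot\mathbf j$ tends to $0$ uniformly in $t$. At $t=0$ we have $\Ex\,G\to0$, and hence this holds at every time. The evolved sequence is therefore tight, and the measure $\mathfrak m$ of Theorem~\ref{Thm:Main}~(iii) can only be the Dirac mass at $u$.
\end{proof}

\subsection{Further remarks and open questions}\label{Sec:Remarks}

Condition~\eqref{S} cannot be relaxed. If $\alpha<0$, translations show that $\mathcal E$ is unbounded from below. If $\beta>2\alpha$, take a normalized $f\in C_c^\infty(\R^2)$ and $0<t<1$. As $|a|\to\infty$,
\[
\mathcal E\big[\sqrt{1-t}\,f+\sqrt t\,f(\cdot-a)\big]=2t\,\big(2\alpha-\beta(1-t)\big)\log|a|+O(1)\,,
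\]
which tends to $-\infty$ if $t$ is small. This also decides the strip $2\alpha<\beta\le2\alpha-\gamma$, which was left open in~\cite[Theorem~10]{DFJ}.

Condensation does not extend to the kinetic energy. For $\alpha=\beta=0$, optimizing over the dilations used for~\eqref{tau} shows that approximate ground states have $\tau\to\lambda/4$, while $\|\nabla u_\star\|^2=\lambda/8$. Half of the kinetic energy is thus carried by a vanishing fraction of the particles.

Three questions are not settled here. We have not tried to find the best exponent $\delta$. The Coulomb gas produces only $\gamma<0$, and we do not know a many-body model for the defocusing sign. Finally, Corollary~\ref{Cor:Dyn} covers only solitary waves. For other solutions of the time-dependent equation, one would have to show that the correlations at scale $N^{-1/4}$ follow a changing density adiabatically.

\begin{thebibliography}{99}\small

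\bibitem{AZ} A.~V. Avdeenkov and K.~G. Zloshchastiev, \emph{Quantum Bose liquids with logarithmic nonlinearity: self-sustainability and emergence of spatial extent}, J. Phys. B 44 (2011), 195303.

\bibitem{BBM} I.~Bia{\l}ynicki-Birula and J.~Mycielski, \emph{Nonlinear wave mechanics}, Ann. Physics 100 (1976), 62--93.

\bibitem{Car} E.~A. Carlen, \emph{Superadditivity of Fisher's information and logarithmic Sobolev inequalities}, J. Funct. Anal. 101 (1991), 194--211.

\bibitem{CG} R.~Carles and I.~Gallagher, \emph{Universal dynamics for the defocusing logarithmic Schr\"odinger equation}, Duke Math. J. 167 (2018), 1761--1801.

\bibitem{Caz} T.~Cazenave, \emph{Stable solutions of the logarithmic Schr\"odinger equation}, Nonlinear Anal. 7 (1983), 1127--1140.

\bibitem{CLY} J.~G. Conlon, E.~H. Lieb and H.-T. Yau, \emph{The $N^{7/5}$ law for charged bosons}, Comm. Math. Phys. 116 (1988), 417--448.

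\bibitem{DSTT} B.~Davoudi, E.~Strepparola, B.~Tanatar and M.~P. Tosi, \emph{Ground-state properties of the two-dimensional charged Bose gas}, Phys. Rev. B 63 (2001), 104505.

\bibitem{DEFFL} J.~Dolbeault, M.~J. Esteban, A.~Figalli, R.~L. Frank and M.~Loss, \emph{Sharp stability for Sobolev and log-Sobolev inequalities, with optimal dimensional dependence}, Camb. J. Math. 13 (2025); arXiv:2209.08651.

\bibitem{DFJ} J.~Dolbeault, R.~L. Frank and L.~Jeanjean, \emph{Logarithmic estimates for mean-field models in dimension two and the Schr\"odinger-Poisson system}, arXiv:2107.00610 (2021).

\bibitem{Dys} F.~J. Dyson, \emph{Ground-state energy of a finite system of charged particles}, J. Math. Phys. 8 (1967), 1538--1545.

\bibitem{Fol} L.~L. Foldy, \emph{Charged boson gas}, Phys. Rev. 124 (1961), 649--651.

\bibitem{Gas} T.~Gaskell, \emph{The collective treatment of a Fermi gas: II}, Proc. Phys. Soc. 77 (1961), 1182--1192.

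\bibitem{HO} M.~Hoffmann-Ostenhof and T.~Hoffmann-Ostenhof, \emph{``Schr\"odinger inequalities'' and asymptotic behavior of the electron density of atoms and molecules}, Phys. Rev. A 16 (1977), 1782--1785.

\bibitem{HM} R.~L. Hudson and G.~R. Moody, \emph{Locally normal symmetric states and an analogue of de Finetti's theorem}, Z. Wahrsch. Verw. Gebiete 33 (1976), 343--351.

\bibitem{LNR} M.~Lewin, P.~T. Nam and N.~Rougerie, \emph{Derivation of Hartree's theory for generic mean-field Bose systems}, Adv. Math. 254 (2014), 570--621.

\bibitem{LSY} E.~H. Lieb, R.~Seiringer and J.~Yngvason, \emph{A rigorous derivation of the Gross-Pitaevskii energy functional for a two-dimensional Bose gas}, Comm. Math. Phys. 224 (2001), 17--31.

\bibitem{LS} E.~H. Lieb and J.~P. Solovej, \emph{Ground state energy of the two-component charged Bose gas}, Comm. Math. Phys. 252 (2004), 485--534.

\bibitem{MC} W.~R. Magro and D.~M. Ceperley, \emph{Ground-state properties of the two-dimensional Bose Coulomb liquid}, Phys. Rev. Lett. 73 (1994), 826--829.

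\bibitem{Ons} L.~Onsager, \emph{Electrostatic interaction of molecules}, J. Phys. Chem. 43 (1939), 189--196.

\bibitem{PA} D.~S. Petrov and G.~E. Astrakharchik, \emph{Ultradilute low-dimensional liquids}, Phys. Rev. Lett. 117 (2016), 100401.

\bibitem{Rou} N.~Rougerie, \emph{Scaling limits of bosonic ground states, from many-body to nonlinear Schr\"odinger}, EMS Surv. Math. Sci. 7 (2020), 253--408.

\bibitem{Sol} J.~P. Solovej, \emph{Upper bounds to the ground state energies of the one- and two-component charged Bose gases}, Comm. Math. Phys. 266 (2006), 797--818.

\bibitem{Sto} E.~St{\o}rmer, \emph{Symmetric states of infinite tensor products of $C^*$-algebras}, J. Funct. Anal. 3 (1969), 48--68.

\bibitem{Vaz} J.~L. V\'azquez, \emph{A strong maximum principle for some quasilinear elliptic equations}, Appl. Math. Optim. 12 (1984), 191--202.

\bibitem{Wei} F.~B. Weissler, \emph{Logarithmic Sobolev inequalities for the heat-diffusion semigroup}, Trans. Amer. Math. Soc. 237 (1978), 255--269.

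\end{thebibliography}
\end{document}
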